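\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{pgr}[theorem]{}
\newtheorem{qst}[theorem]{Question}
\newtheorem{ntn}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\her}{\operatorname{her}}
\newcommand{\sel}{\operatorname{sel}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ca}[1]{$\mathrm{C}^*$-algebra#1}

\title{Tensor products with a pure C*-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
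\subjclass[2020]{Primary 46L05; Secondary 46L06.}

\begin{document}
\begin{abstract}
We prove that $C(X,A)$ is pure for every pure \ca{} $A$ and every compact Hausdorff space $X$. More generally, the minimal tensor product of a pure \ca{} $A$ with a \ca{} $B$ is pure provided that
\begin{enumerate}
\item $B$ has locally finite nuclear dimension; or
\item $B$ is exact and the quasitraces on $A$ are traces (e.g., $A$ is exact).
\end{enumerate}
We also construct a separable unital pure \ca{} $A$ such that $A\otimes A^{\op}$ is not pure. Thus, pureness does not pass to arbitrary minimal tensor products.
\end{abstract}
\maketitle

\section{Introduction}

A \ca{} is \emph{pure} if its Cuntz semigroup is almost unperforated and almost divisible. The notion goes back to Winter's work on the Toms--Winter conjecture \cite{Win}, and it has become a standard regularity property beyond the simple and nuclear settings \cite{APTV}. All $\mathcal Z$-stable \ca{s} are pure, and so is $C_r^*(\mathbb F_2)$ \cite{AGKEP}, which is not $\mathcal Z$-stable. Like $\mathcal Z$-stability, pureness passes to ideals, quotients, extensions and inductive limits \cite{PTV}. One would therefore like to know if it shares the most obvious permanence property of $\mathcal Z$-stability: if $A$ is pure, is the minimal tensor product $A\otimes B$ pure for every $B$?

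This question is recorded by Seth and Vilalta in \cite{SV}. Their main theorem says that $C(X,A)$ is pure when $A$ is pure and, in addition, either is simple or has only stably finite quotients. Under the same assumptions, they treat tensor products with unital separable ASH-algebras. Our first result removes both assumptions on $A$ and enlarges the class of second factors.

\begin{mainthm}[\ref{thm:nuc}, \ref{cor:nuc}]\label{A}
Let $A$ be a pure \ca{}, and let $B$ be a \ca{} that has locally finite nuclear dimension or is of type I. Then $A\otimes B$ is pure. In particular, $C(X,A)$ is pure for every compact Hausdorff space $X$.
\end{mainthm}

The closest result for non-nuclear $B$ is due to Gould and Robert \cite{GR}, building on \cite{GJKEPR,Thi}. For unital $B$, they show that $A\otimes B$ is pure if $A$ is selfless and $B$ is exact, and also if $A$ is exact and completely selfless. A selfless \ca{} is simple, has at most one tracial state, and has strict comparison by traces; see \cite{Rob26} for the converse. We show that, for exact $B$, no restriction on the ideals or the traces of $A$ is needed.

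\begin{mainthm}[\ref{thm:exact}]\label{B}
Let $A$ be a pure \ca{} whose quasitraces are traces, and let $B$ be an exact \ca{}. Then $A\otimes B$ is pure, and its quasitraces are traces.
\end{mainthm}

Quasitraces on exact \ca{s} are traces \cite{Haa,BK}. Hence the question has a positive answer within this class:

\begin{maincor}\label{C}
The minimal tensor product of two exact \ca{s} is pure as soon as one of them is. In particular, if $G$ and $H$ are exact discrete groups and $C_r^*(G)$ is pure, then $C_r^*(G\times H)$ is pure.
\end{maincor}

In full generality, however, the answer is negative, even when both factors are pure. The same example shows that exactness cannot be removed from Theorem~\ref{B}.

\begin{mainthm}[\ref{thm:example}]\label{D}
There is a separable unital pure \ca{} $A$, whose quasitraces are traces, such that $A\otimes A^{\op}$ has a quotient containing the compact operators as an ideal. In particular, $A\otimes A^{\op}$ is not pure.
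\end{mainthm}

Two cases are not settled by these theorems; they are stated in Question~\ref{qst}.

\subsection*{Strategy of the proof}
The extra assumptions in \cite{SV} serve to establish the Global Glimm Property. We obtain this property from a separation theorem (Theorem~\ref{thm:sep}): finitely many hereditary subalgebras of a pure \ca{} can be shrunk until they are almost orthogonal relative to a given finite set, while they stay nonzero on given compact subsets of the spectrum. For purely infinite \ca{s}, a statement of this kind underlies the recent proof that pure infiniteness implies strong pure infiniteness \cite{OAI1}. That proof and ours both use graphs, the scaling elements of \cite{BC}, and the iteration of a fixed contraction factor, but here no element is assumed to be infinite. Separation shows that, if one factor is exact, every class in $\Cu(A\otimes B)$ dominates an almost full sum of classes of elementary tensors. Theorem~\ref{A} then follows from the methods of \cite{Rob11,RT} and the reduction theorem of \cite{SV}.

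For Theorem~\ref{B} there is no dimension to reduce. The main tool is instead a sparsification result (Proposition~\ref{prp:sparse}), proved by running the barrier argument of Batson, Spielman and Srivastava \cite{BSS} inside $A$, with matrix-valued potentials. We proceed by increments of small rank, in the spirit of Popa's incremental patching \cite{Pop}, and the separation theorem allows one increment to serve all traces at once. The bounds do not depend on the size of the matrix coefficients. Therefore, as in the work of Haagerup and Thorbj\o rnsen \cite{HT99}, they extend to coefficients in an exact \ca{}. In Section~\ref{sec:comp} we use this to bound Cuntz classes from above and from below by sums of elementary tensors of nearly the same rank.

Theorem~\ref{D} combines the theorems of Akemann and Ostrand \cite{AO} and of Haagerup and Thorbj\o rnsen \cite{HT05} on $C_r^*(\mathbb F_2)$ with the extension theorem of \cite{PTV}.

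\section{Preliminaries}

All tensor products are minimal. We refer to \cite{APT,GP} for the Cuntz semigroup $\Cu(A)$, Cuntz subequivalence $\precsim$ and compact containment $\ll$.

\begin{ntn}
For $a\in A_+$, we set $\her(a)=\overline{aAa}$ and denote by $p_a\in A^{**}$ the support projection of $a$. We write $a\lhd b$ if $a,b$ are positive contractions with $ba=a$. In a representation, the \emph{range} of $a$ means the range of $p_a$.
\end{ntn}

\begin{pgr}[Cuntz comparison]
We use the following standard facts. Items (C2)--(C4) are forms of R\o rdam's lemma; for (O5) and (O6), see \cite[Chapter~4]{APT} and \cite[Lemma~5.2]{SV}.
\begin{itemize}
\item[(C1)] If $m\leq m_1+m_2$ are self-adjoint, then $m_+\precsim (m_1)_+\oplus(m_2)_+$.
\item[(C2)] If $u'\ll u\leq[c]$, there are $e'\lhd e$ in $\her(c)$ with $u'\leq[e']$ and $[e]\leq u$.
\item[(C3)] If $a'\lhd a\precsim b$, there is $v$ with $v^*v=a'$ and $vv^*\in\her(b)$.
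\item[(C4)] If $(a_\nu)$ and $(b_\nu)$ are positive elements of a product $\prod_\nu A_\nu$, and $a_\nu\precsim(b_\nu-\delta)_+$ for all $\nu$ and a fixed $\delta>0$, then $(a_\nu)\precsim(b_\nu)$.
\item[(O5)] If $x+y\leq z$, $x'\ll x$ and $y'\ll y$, there is $w\geq y'$ with $x'+w\leq z\leq x+w$.
\item[(O6)] If $x'\ll x\leq y_1+\dots+y_n$, there are $z_i\ll x,y_i$ with $x'\ll z_1+\dots+z_n$.
\end{itemize}
\end{pgr}

\begin{pgr}[Pureness]\label{pgr:pure}
A \ca{} $A$ is \emph{pure} if $\Cu(A)$ is \emph{almost unperforated}, meaning that $(k+1)x\leq ky$ implies $x\leq y$, and \emph{almost divisible}, meaning that for $x'\ll x$ and $k\in\N$ there is $y$ with $ky\leq x$ and $x'\leq(k+1)y$. Pureness passes to stabilizations, hereditary subalgebras and quotients, and also to extensions \cite[Theorem~4.11]{PTV}. It passes to products, and hence to ultraproducts: after cutting down, one checks both conditions in each coordinate and applies (C2) and (C4). Nonzero elementary \ca{s} are not pure.

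If $A$ is pure, then $\Cu(A)$ is a module over $\Cu(\mathcal Z)=\N\sqcup(0,\infty]$; see \cite[Section~7.3]{APT}. In particular, for $x\in\Cu(A)$ and $t\in(0,1)$ there is a class $tx$, additive and monotone in both variables, such that $n(tx)\leq mx$ if $nt<m$, and $mx\leq n(tx)$ if $m<nt$.

A \emph{rectangle} in $\Cu(A\otimes B)$ is a class $R=[a]\otimes[b]:=[a\otimes b]$, with $a$ and $b$ specified. If $A$ is pure, we set $tR=(t[a])\otimes[b]$, and we extend this notation to finite sums of rectangles term by term. Tolerances are tacitly small enough for such expressions to make sense. A class $u$ is \emph{$R$-bounded} if $u\leq NR$ for some $N\in\N$.
\end{pgr}

\begin{pgr}[Traces]\label{pgr:traces}
Traces and quasitraces are lower semicontinuous and $[0,\infty]$-valued, quasitraces are $2$-quasitraces, and both are extended to matrices without normalization. We write $d_\tau(a)=\lim_n\tau(a^{1/n})$, and $T_1(A)$ denotes the set of tracial states. One says that $A$ has \emph{strict comparison by traces} if $u\leq v$ in $\Cu(A)$ whenever $d_\tau(u)\leq(1-\gamma)d_\tau(v)$ for some $\gamma\in(0,1)$ and all traces $\tau$. This holds if and only if $\Cu(A)$ is almost unperforated and the quasitraces on $A$ are traces \cite[Theorem~3.6, Remark~3.7]{NR}. It passes to matrix algebras and hereditary subalgebras.

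Let $D$ be pure, with strict comparison by traces and a strictly positive element $a$. For $u,v\in\Cu(D)$ with $v\leq N[a]$ for some $N$, one has
\begin{equation}\label{eq:comp}
d_\tau(u)\leq d_\tau(v)+\ep\ \text{ for all }\tau\in T_1(D)\quad\Longrightarrow\quad u\leq v+2\ep[a].
\end{equation}
This is seen by considering separately the traces for which $d_\tau(a)$ is zero, finite and nonzero, or infinite.

We need two further facts, valid in any \ca{}.
\begin{itemize}
\item[(T1)] If $x,y$ are positive and $\ld(x)\leq\ld(y)$ for all traces $\ld$, then for each $\ep>0$ there are finitely many $z_k$ with $x-\ep\leq\sum_kz_k^*z_k\leq x$ and $\sum_kz_kz_k^*\leq y$. This follows from the main theorem of \cite{Rob09}.
\item[(T2)] If $u'\ll u$ and $d_\ld(u)\leq d_\ld(v)$ for all traces $\ld$, then for each $\ep>0$ there is a positive contraction $y$ with $[y]=v$ and $d_\ld(u')\leq(1+\ep)\ld(y)$ for all $\ld$.
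\end{itemize}
To see (T2), write $v=[c]$ and $y_k=\min(1,kc)$. If no $y_k$ works, there are traces $\ld_k$ with $\ld_k(y_k)\leq1$ and $d_{\ld_k}(u')>1+\ep$. The cone of traces is compact \cite[Theorem~3.7]{ERS}, and a cluster point $\ld$ satisfies $d_\ld(v)\leq1<d_\ld(u)$, a contradiction.
\end{pgr}

A \ca{} $E$ has the \emph{Global Glimm Property} if for all $x'\ll x$ in $\Cu(E)$ there are $y$ and $N$ with $2y\leq x$ and $x'\leq Ny$; see \cite[Theorem~3.6]{TV}. It has \emph{$m$-comparison} if $x\leq y_0+\dots+y_m$ whenever, for each $i$, one has $(k+1)x\leq ky_i$ for some $k$. We will use two criteria for pureness.

\begin{theorem}\label{thm:criteria}
A \ca{} $E$ with the Global Glimm Property is pure in each of the following cases.
\begin{enumerate}
\item \cite[Theorem~5.6]{SV} There are $m,M\in\N$ such that $E$ has $m$-comparison and, for all $N\geq1$ and $x'\ll x$ in $\Cu(E)$, some $y$ satisfies $x'\ll Ny\ll Mx$.
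\item \cite[Theorem~4.4]{Thi} $E$ has strict comparison by traces.
\end{enumerate}
\end{theorem}

\section{Separation of hereditary subalgebras}\label{sec:sep}

The goal of this section is Theorem~\ref{thm:sep}, from which we deduce the Global Glimm Property for tensor products in Proposition~\ref{prp:rect}.

For $a\in A_+$, let $U(a)$ be the open set of those $\pi$ in the spectrum $\widehat A$ with $\pi(a)\neq0$. We say that $a$ \emph{covers} $K$ if $K\subseteq U(a)$. Compact sets are not assumed to be Hausdorff or closed. Recall that $\{\pi:\|\pi(a)\|\geq t\}$ is compact for $t>0$. If $a$ covers a compact set $K$, then so does $(a-\delta)_+$ for small $\delta$. Thus $C^*(a)$ contains chains $a_0\lhd a_1\lhd\dots\lhd a_n$ of any length with $a_0$ covering $K$, and then $\|\pi(a_1)\|=1$ on $K$. We omit $\pi$ from the notation when elements act on vectors.

\begin{lem}\label{lem:sel}
Let $a\in A_+$, let $h\in\widetilde A$ be self-adjoint, and set $b=\sel(a,h):=a(aha)_+a$. Then $b\in\her(a)$, $b\sim(aha)_+$ and $p_bhp_b\geq0$. Further, $\pi(b)\neq0$ if and only if $\langle h\xi,\xi\rangle>0$ for some $\xi$ in the range of $\pi(a)$.
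\end{lem}
\begin{proof}
Put $c=(aha)_+\in\her(a)$. Then $b\sim c^{1/2}a^2c^{1/2}$, which has the same support as $c$. The range of $b$ is the closed range of $ac^{1/2}$, and $c^{1/2}ahac^{1/2}=c^2\geq0$. Finally, $\pi(c)=0$ exactly when $\pi(aha)\leq0$.
\end{proof}

\begin{lem}\label{lem:small}
Let $A$ be pure, and let $a,b\in A_+$ cover a compact set $K$.
\begin{enumerate}
\item There are orthogonal, Cuntz equivalent elements $u,u'\in\her(a)_+$ covering $K$.
\item There is $f\in\her(b)_+$ covering $K$ with $f\precsim a$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from almost divisibility with $k=2$ and (C3). For (2), the intersection of $\her(b)$ with the ideal generated by $a$ is nonzero at each point of $K$. By compactness, and after a cut-down, we find $b_1\in\her(b)_+$ covering $K$ with $[b_1]\leq N[a]$ for some $N$. Choose $\delta>0$ such that $(b_1-\delta)_+$ covers $K$, and $y'\ll y$ with $(N+1)y\leq[b_1]$ and $[(b_1-\delta)_+]\leq(N+2)y'$. Then $y\leq[a]$ by almost unperforation, and (C2) gives $f\in\her(b)_+$ with $y'\leq[f]\leq y$.
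\end{proof}

\begin{theorem}\label{thm:sep}
Let $A$ be a pure \ca{}, and let $a_1,\dots,a_n\in A_+$ cover compact sets $K_1,\dots,K_n\subseteq\widehat A$. For every finite $F\subseteq A$ and $\ep>0$, there are $a_i'\in\her(a_i)_+$ covering $K_i$ such that
\[
\|p_{a_i'}xp_{a_j'}\|\leq\ep\qquad(x\in F,\ i\neq j).
\]
\end{theorem}
\begin{proof}
By successive shrinking, it is enough to consider one contraction $x$ and two elements $a,b$ covering compact sets $K,L$. Call $(a',b')$ a \emph{$\theta$-solution} if $a'\in\her(a)_+$ covers $K$, $b'\in\her(b)_+$ covers $L$, and $\|p_{a'}xp_{b'}\|^2\leq\theta$. We start with two observations.

(a) Given a $\theta$-solution, choose $a''\lhd e$ in $C^*(a')$ and $b''\lhd f$ in $C^*(b')$, covering $K$ and $L$. Then $x'=\theta^{-1/2}exf$ is a contraction, and a $\theta'$-solution for $(a'',b'',x')$ is a $\theta\theta'$-solution for $(a,b,x)$. Thus, for given $K$ and $L$, it suffices to find $4/5$-solutions for all $a,b,x$.

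(b) Suppose that $c\in\her(a)$ is a positive contraction with $\|\pi(c)\|=1$ on $K$, and that for each $\pi\in L$ there is a unit vector $\zeta$ in the range of $\pi(b)$ with $\|cx\zeta\|^2\leq2/3$. Then $a'=(c-t)_+$ and $b'=\sel(b,\frac7{10}-x^*c^2x)$ form a $3/4$-solution for $t<1$ close to $1$.

\smallskip\noindent\textbf{Step 1.} \emph{If $a=p$ is a projection, there is a $3/4$-solution.}

We may assume that $b_0\lhd b$ for some $b_0$ covering $L$. Set $h=pxb^2x^*p$. The compact set $K_0=\{\pi:\|\pi(p-h)\|\geq1/2\}$ is covered by $(\frac23p-h)_+$. In the hereditary subalgebra of this element, choose orthogonal equivalent $u,u'$ covering $K_0$. Then choose $c_0'\lhd c_0\lhd e$ in $C^*(u)$ with $c_0'$ covering $K_0$. The element $p-e$ is orthogonal to $c_0$. It covers $U(p)$, since $\pi(p)=\pi(e)\neq0$ would force $\pi(u')=0$ and $\pi(u)\neq0$.

The compact set $K_1=K\setminus U(c_0')$ misses $K_0$, so $\pi(h)\geq\frac12\pi(p)$ on $K_1$. Therefore $\sel(p-e,h-\frac13)$ covers $K_1$. In its hereditary subalgebra, choose orthogonal equivalent $v,v'$ covering $K_1$. Let $c_1\in C^*(v)$ be a positive contraction of norm one on $K_1$. We verify (b) for $c=c_0+c_1$.

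Let $\pi\in L$. If $\pi(v)=0$, any unit vector $\zeta$ in the range of $\pi(b_0)$ satisfies
\[
\|cx\zeta\|^2=\|c_0xb\zeta\|^2\leq\|c_0hc_0\|\leq2/3.
\]
Otherwise, take a unit vector $\xi$ in the range of $\pi(v')$. Then $c\xi=0$ and $\|p_bx^*\xi\|^2\geq\langle h\xi,\xi\rangle\geq1/3$. The normalization $\zeta$ of $p_bx^*\xi$ satisfies $|\langle x\zeta,\xi\rangle|^2\geq1/3$, and hence $\|cx\zeta\|^2\leq2/3$.

\smallskip\noindent\textbf{Step 2.} \emph{If $L\subseteq K$, there is a $\theta$-solution for every $\theta>0$.}

Choose $a_0\lhd a_1\lhd a_2$ in $C^*(a)$ and orthogonal $g,g'\in\her(a_0)_+$, all covering $K$. By Lemma~\ref{lem:small}(2), there are $b_0\lhd f$ in $\her(b)$ such that $b_0$ covers $L$ and $f\precsim g'$. Let $I$ be the ideal generated by $d=\sel(a,\frac12-xf^2x^*)$, and use bars for images in $A/I$.

In the quotient we have $\frac12\bar a^2\leq\bar a\bar x\bar f^2\bar x^*\bar a$, so $\bar a\precsim\bar f\precsim\bar g'$. By (C3), there is $v\in A/I$ with $v^*v=\bar a_1$ and $vv^*\in\her(\bar g')$. As $\bar a_1v=v$, the element $w=v+(1-\bar a_1)^{1/2}$ is an isometry, and $\bar gw=0$. Thus $p=1-ww^*$ is a projection in $\her(\bar a)$ with $p\bar g=\bar g$. In particular, $p$ covers $K\cap\widehat{A/I}$. Step~1 gives a $3/4$-solution $(\bar a',\bar b')$ for $(p,\bar b_0,\bar x)$ and the sets $K\cap\widehat{A/I}$ and $L\cap\widehat{A/I}$.

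The preimage of $\her(\bar b')$ in $\her(b_0)$ contains $\her(b_0)\cap I$, so it is nonzero at every point of $L$. It therefore contains elements $b'\lhd e$ with $b'$ covering $L$. Let $\pi\in K$. If $\pi(d)\neq0$, a unit vector $\xi$ in the range of $\pi(d)$ satisfies $\|ex^*\xi\|^2\leq\|fx^*\xi\|^2\leq1/2$. If $\pi(d)=0$, then $\pi$ factors through $A/I$, and a unit vector $\xi$ in the range of $\pi(\bar a')$ satisfies $\|ex^*\xi\|^2\leq3/4$. Hence $a'=\sel(a,\frac45-xe^2x^*)$ covers $K$, and $(a',b')$ is a $4/5$-solution. Now apply (a).

\smallskip\noindent\textbf{Step 3.} \emph{The general case.}

Choose orthogonal equivalent $u,u'\in\her(a)_+$ covering $K$, and $u_0\lhd e$ in $C^*(u)$ with $u_0$ covering $K$. Set $b_0=\sel(b,\frac1{100}-x^*e^2x)$. The compact set $L'=L\setminus U(b_0)$ is contained in $U(e)\subseteq U(u')$. We can thus apply Step~2 to $(u',b,x)$ and the sets $K\cup L'$ and $L'$, obtaining a $1/100$-solution $(u_1,b_1)$. Now $u_0$ and $u_1$ are orthogonal, both cover $K$, and
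\[
L\subseteq U(b_0)\cup U(b_1),\qquad\|p_{u_i}xp_{b_i}\|\leq1/10\quad(i=0,1).
\]
By Lemma~\ref{lem:small}(2) and (C3), there is a contraction $v$ of norm one on $K$ with $v^*v\in\her(u_0)$ and $vv^*\in\her(u_1)$. Put $w=(|v|+v)/\sqrt2$ and $c=ww^*\in\her(a)$. Since $w^*w=v^*v$, the element $c$ is a contraction of norm one on $K$. If $\zeta$ is a unit vector in the range of $b_0$ or of $b_1$, then
\[
\|cx\zeta\|^2\leq\|w^*x\zeta\|^2\leq\tfrac12\big(1+\tfrac1{10}\big)^2<\tfrac23.
\]
Observations (b) and (a) finish the proof.
\end{proof}

\begin{prop}\label{prp:rect}
Let $A$ be pure, and assume that $A$ or $B$ is exact. For every $y'\ll y$ in $\Cu(A\otimes B)$, there is a finite sum of rectangles $R\leq y$ such that $y'$ is $R$-bounded. In particular, $A\otimes B$ has the Global Glimm Property.
\end{prop}
\begin{proof}
We may assume that $A$ is stable and that $y=[c]$ with $c\in(A\otimes B)_+$. Let $\phi$ be a pure state of $A$, let $\gamma>0$, and put $c_\phi=(\phi\otimes\id)(c)$. Excision \cite{AAP} and a cut-down give $a\in A_+$ with $\phi(a)>0$ and
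\[
\|(p_a\otimes1)(c-1\otimes c_\phi)(p_a\otimes1)\|\leq\gamma.
\]
For $b=(c_\phi-2\gamma)_+$ and $p=p_{a\otimes b}$, we get $pcp\geq\gamma p$.

Let $J$ be the ideal generated by all the elements $a\otimes b$ obtained in this way. Since one factor is exact, products of pure states separate the closed ideals of $A\otimes B$ \cite[Propositions~2.16 and~2.17]{BK}. If $(\phi\otimes\psi)(c)>0$, then $(\phi\otimes\psi)(a\otimes b)>0$ for small $\gamma$. Thus $c\in J$. It follows that there are finitely many triples $(a_i,b_i,\gamma_i)$ as above, and $\delta>0$, such that $y'$ is below a multiple of $\sum_i[(a_i-2\delta)_+\otimes b_i]$.

Set $\gamma=\min_i\gamma_i$. Approximate $c$ by a sum of elementary tensors and apply Theorem~\ref{thm:sep}. We obtain $a_i'\in\her(a_i)_+$ covering $\{\pi:\|\pi(a_i)\|\geq\delta\}$ such that, with $p_i=p_{a_i'\otimes b_i}$, the off-diagonal part of $(p_icp_j)_{i,j}$ has norm at most $\gamma/2$. This matrix then dominates $\frac\gamma2\diag(p_i)$, so $R=\sum_i[a_i'\otimes b_i]\leq y$. Each $[(a_i-2\delta)_+]$ is below a multiple of $[a_i']$, so $y'$ is $R$-bounded. The class $\frac13R$ witnesses the Global Glimm Property.
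\end{proof}

\section{Locally finite nuclear dimension}

With the Global Glimm Property available, Theorem~\ref{A} reduces to weak forms of comparison and divisibility. These are obtained by the arguments of \cite{Rob11,RT}, applied with coefficients in $A$.

\begin{theorem}\label{thm:nuc}
If $A$ is pure and $B$ has locally finite nuclear dimension, then $A\otimes B$ is pure.
\end{theorem}
\begin{proof}
We may assume that $A$ is stable. Set $E=A\otimes B$, and suppose first that $B$ has nuclear dimension $m<\infty$. By \cite[Proposition~3.2]{WZ}, there are nets of finite-dimensional algebras $F_{i,\nu}$ and c.p.c.\ maps $B\to F_{i,\nu}\to B$, for $i=0,\dots,m$, such that the first maps are asymptotically order zero, the second are order zero, and the sum of the compositions tends to $\id_B$. Tensoring with $\id_A$ and passing to ultraproducts, we obtain c.p.c.\ maps
\[
E\xrightarrow{\ \psi_i\ }P_i:=\prod\nolimits_\omega A\otimes F_{i,\nu}\xrightarrow{\ \varphi_i\ }E_\omega
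\]
such that $\sum_i\varphi_i\psi_i$ is the inclusion. These maps have order zero. Indeed, this property is equivalent to the identity $\psi(xy)\psi(z)=\psi(x)\psi(yz)$, which can be checked on elementary tensors. Hence they induce additive, order-preserving maps of Cuntz semigroups. Each $P_i$ is pure, and
\[
[\varphi_i\psi_i(c)]\leq[c]\leq\sum_j[\varphi_j\psi_j(c)]\qquad(c\in E_+).
\]

If $(k_i+1)[c]\leq k_i[c_i]$ for $i=0,\dots,m$, then $[\psi_i(c)]\leq[\psi_i(c_i)]$. Thus $[c]\leq\sum_i[c_i]$ in $\Cu(E_\omega)$, and hence in $\Cu(E)$. This proves $m$-comparison.

Let $x'\ll x$ and $N\geq2$; the case $N=1$ is trivial. Choose $c\in E_+$ and $\ep>0$ with $x'\ll[(c-2\ep)_+]$ and $[c]\ll x$, and let $0<\eta<\ep/(m+1)$. Almost divisibility gives $y_i\in\Cu(P_i)$ with $[(\psi_i(c)-\eta)_+]\leq Ny_i\leq2[\psi_i(c)]$. Then
\[
[(c-\ep)_+]\leq N\sum_i\varphi_i(y_i)\leq2(m+1)[c]\quad\text{in }\Cu(E_\omega).
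\]
Cutting down, lifting, and passing to a suitable coordinate, we find $y\in\Cu(E)$ with $[(c-2\ep)_+]\leq Ny\leq2(m+1)[c]$. Hence $x'\ll Ny\ll2(m+1)x$. By Proposition~\ref{prp:rect} and Theorem~\ref{thm:criteria}(1), $E$ is pure.

In general, $B$ is locally approximated by subalgebras $B_\nu$ of finite nuclear dimension. The inclusion $E\to E_\omega$ then factors through the pure algebra $\prod_\omega A\otimes B_\nu$, and the same argument applies with $m=0$.
\end{proof}

\begin{cor}\label{cor:nuc}
If $A$ is pure and $B$ is commutative, ASH, or of type I, then $A\otimes B$ is pure.
\end{cor}
\begin{proof}
Commutative \ca{s} and ASH-algebras have locally finite nuclear dimension \cite{NW}. A type I algebra has a composition series in which each subquotient has a full commutative hereditary subalgebra. Passing to a full hereditary subalgebra does not change the Cuntz semigroup. The result thus follows by transfinite induction, since pureness passes to extensions and inductive limits \cite[Theorems~3.8 and~4.11]{PTV}.
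\end{proof}

\section{Sparsification in pure C*-algebras}\label{sec:sparse}

We now develop the analytic tool behind Theorem~\ref{B}. In this section, $D$ is a pure \ca{} with strict comparison by traces and a strictly positive element $a$. Unless stated otherwise, conditions involving $\tau$ are required for all $\tau\in T_1(D)$; this set may be empty. We extend $\tau$ to a state of $\widetilde D$, and we write
\[
\Phi_\tau=\tau\otimes\id,\qquad D^\sharp=D_{\mathrm{sa}}+[0,\infty)1.
\]
An element $q\in\widetilde D$ is identified with $q\otimes1$ when it acts on a tensor product.

\begin{lem}\label{lem:rank}
Let $h\in D_+$ and $c\in M_K(D)_+$ satisfy $2\tau(h)\leq d_\tau(c)$ for all traces $\tau$. For each $\ep>0$, there are $e'\lhd e$ in $\her(c)$ such that, for all traces $\tau$,
\[
\tau((h-\ep)_+)\leq d_\tau(e')\leq\tau(e)\leq d_\tau(e)\leq\tau(h).
\]
\end{lem}
\begin{proof}
Set $u=\sum_{i\geq1}[(h-i/k)_+]$ and $u'=\sum_{i\geq2}[(h-i/k)_+]$. Then $u'\ll u$, $d_\tau(u)\leq k\tau(h)$ and $d_\tau(u')\geq k\tau((h-2/k)_+)$. Choose $z'\ll z$ with $kz\leq u$ and $u'\leq(k+1)z'$. Then $d_\tau(z)\leq\tau(h)$, so $z\leq[c]$. For large $k$, we also have $d_\tau(z')\geq\tau((h-\ep)_+)$. Apply (C2).
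\end{proof}

The next lemma writes every tracial state, approximately, as a combination of finitely many fixed ones. The coefficients are given by elements that excise those fixed states.

\begin{lem}\label{lem:types}
Let $P$ be any pure \ca{}, let $F\subseteq P$ be finite, and let $\ep\in(0,1)$. There are finitely many $\sigma_\alpha\in T_1(P)$ and $h_\alpha\in P_+$ such that, for all $w\in F$ and $\tau\in T_1(P)$,
\begin{enumerate}
\item $\|p_{h_\alpha}(w-\sigma_\alpha(w))p_{h_\alpha}\|\leq\ep$;
\item $\sum_\alpha\tau(h_\alpha)\leq1$ and $|\tau(w)-\sum_\alpha\tau(h_\alpha)\sigma_\alpha(w)|\leq\ep$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $F$ is a nonempty set of self-adjoint contractions. Put $\gamma=\ep/5$, and choose $\eta>0$ with $4|F|\eta^2<\gamma^2$. Let $\mathcal M$ be the finite part of $P^{**}$, with center-valued trace $\mathbb E$. It is of type II$_1$, since $P$ has no finite-dimensional irreducible representations. Choose a finite partition of its unit into central projections $z_\alpha$, and normal tracial states $\sigma_\alpha$ supported on $z_\alpha$, such that $\|(\mathbb E(w)-\sigma_\alpha(w))z_\alpha\|\leq\eta$ for $w\in F$. Say that $h\in P_+$ has \emph{type $\alpha$} if it satisfies (1) for $\sigma_\alpha$. Let $I_\alpha$ be the ideal generated by the elements of type $\alpha$.

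We claim that $z_\alpha\in I_\alpha^{**}$. Let $z\leq z_\alpha$ be a nonzero central projection. A simple quotient of $\mathcal Mz$ is unital and infinite-dimensional, so its pure states are dense in its state space \cite[11.2.4]{Dix}. Its trace is within $\eta$ of $\sigma_\alpha$ on $F$. By excision \cite{AAP}, there is a positive $e\in\mathcal Mz$ of norm one with $\|e(w-\sigma_\alpha(w))e\|\leq2\eta$ for $w\in F$. Consequently,
\[
m(e):=(1-e)^2+\sum_{w\in F}\big(e(w-\sigma_\alpha(w))e\big)^2
\]
satisfies $m(e)z\not\geq\gamma^2z$. By Kaplansky's density theorem, the same holds for some positive contraction $e\in P$. Then $h=(\gamma^2-m(e))_+\in P$ satisfies $hz\neq0$. For a unit vector $\xi$ in the range of $h$, both $\|\xi-e\xi\|$ and $\|e(w-\sigma_\alpha(w))e\xi\|$ are at most $\gamma$, whence $|\langle w\xi,\xi\rangle-\sigma_\alpha(w)|\leq5\gamma$. So $h$ has type $\alpha$, and the claim follows.

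Consider the convex set of tuples $(k_\alpha)$ with $k_\alpha\in(I_\alpha)_+$ and $\sum_\alpha k_\alpha\leq1$. By the claim and Kaplansky's theorem, $(z_\alpha)$ is a strong limit of such tuples. (To enforce the last condition, multiply on both sides by $\max(1,\sum_\alpha k_\alpha)^{-1/2}$.) Every positive tracial functional $\tau$ satisfies
\[
\Big|\tau(w)-\sum_\alpha\tau(z_\alpha)\sigma_\alpha(w)\Big|\leq\eta\|\tau\|.
\]
Apply the minimax theorem to the function $\sum_{w,\pm}\pm\tau_{w,\pm}(w-\sum_\alpha\sigma_\alpha(w)k_\alpha)$, where $(\tau_{w,\pm})$ runs over the compact convex set of families of positive tracial functionals of total norm at most one. We obtain one tuple $(k_\alpha)$ that satisfies (2) with error $2\eta$.

Finally, approximate each $k_\alpha$ by a finite sum of elements $uhu^*$ with $h$ of type $\alpha$. The element $h^{1/2}u^*uh^{1/2}$ has type $\alpha$ and the same traces as $uhu^*$. Relabelling these elements and rescaling slightly gives the result.
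\end{proof}

We can now produce one increment of the construction. It is essential that $\delta_0$ below does not depend on $W$ or on the $w_l$.

\begin{lem}\label{lem:step}
Fix $n,r,d\in\N$, $g_1,\dots,g_n\in D^\sharp$ and $M,\ep>0$. There is $\delta_0>0$ with the following property. Let $0<\delta\leq\delta_0$, and let $W=(W_{ij})\in M_n(D\otimes M_r)_+$ and $w_1,\dots,w_d\in D$ have norm at most $M$. Assume that $\Phi_\tau(W_{jj})\leq\tau(g_j)$ for all $j$. Then there are $q_1,\dots,q_n\in D_+$ such that
\begin{enumerate}
\item $\|(q_i^{1/2}W_{ij}q_j^{1/2})_{i,j}\|\leq1$;
\item $\tau(q_j)\leq\delta$ and $|\tau(q_jw_l)-\delta\tau(w_l)|\leq\ep\delta$ for all $j,l$;
\item $d_\tau(q_j)\leq\delta(\tau(g_j)+\ep)$ for all $j$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Lambda$ be the set of all tuples $(W,w_1,\dots,w_d)$ as in the statement. Let $P=\ell^\infty(\Lambda,D)$, which is pure, and let $(\mathbf W,\mathbf w_1,\dots,\mathbf w_d)$ be the tautological tuple over $P$. We view the $g_j$ as constant functions.

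We first check that $\Phi_\sigma(\mathbf W_{jj})\leq\sigma(g_j)$ for every $\sigma\in T_1(P)$; compare the results on traces of products in \cite{NR}. Testing against vectors of $\mathbb C^r$, it suffices to show that $\sigma(\mathbf w)\leq\kappa$ whenever $\kappa\geq0$ and every coordinate $w$ of $\mathbf w\in P_{\mathrm{sa}}$ satisfies $\tau(w)\leq\kappa$. For $k\geq2$ and $l=\lceil k\kappa\rceil+2$, \eqref{eq:comp} gives
\[
\bigoplus_{i\geq1}(w_+-i/k)_+\precsim1_l\oplus\bigoplus_{i\geq1}(w_--i/k)_+.
\]
By (C4), the same holds for $\mathbf w$ over $\ell^\infty(\Lambda,\widetilde D)$ once the term $i=0$ is added on the right. Extending $\sigma$ to this algebra, we get $k\sigma(\mathbf w_+)-1\leq l+k\sigma(\mathbf w_-)+1$. Now let $k\to\infty$.

Put $\eta=\min(\ep,1)/(r+4)$. Apply Lemma~\ref{lem:types} with tolerance $\eta$ to the entries of $\mathbf W$, the $\mathbf w_l$, and the non-scalar parts of the $g_j$. Let $h_\alpha'$ be cut-downs of the $h_\alpha$ that satisfy \ref{lem:types}(2) with error $2\eta$. Next, apply Theorem~\ref{thm:sep} to $n$ copies of each $h_\alpha$. We get $c_{\alpha j}\in\her(h_\alpha)_+$, with supports $p_{\alpha j}$, and $L\in\N$ such that $\|h_\alpha'\|\leq L$, $[h_\alpha']\leq L[c_{\alpha j}]$, and the off-diagonal part of the block matrix $(p_{\alpha i}\mathbf W_{ij}p_{\beta j})_{(\alpha,i),(\beta,j)}$ has norm at most $\eta$. By \ref{lem:types}(1) and the previous paragraph,
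\begin{equation}\label{eq:blocks}
(p_{\alpha i}\mathbf W_{ij}p_{\beta j})\leq\diag(K_{\alpha j}),\qquad\text{where }K_{\alpha j}=\sigma_\alpha(g_j)+(r+1)\eta>0.
\end{equation}
Choose $\delta_0$ with $2\delta_0L^2K_{\alpha j}\leq1$ for all $\alpha,j$.

Now fix $\delta\leq\delta_0$ and evaluate everything at a point of $\Lambda$, keeping the same letters. Lemma~\ref{lem:rank} gives positive contractions $e_{\alpha j}\in\her(c_{\alpha j})$ such that $d_\tau(e_{\alpha j})\leq\delta K_{\alpha j}\tau(h_\alpha')$, and such that $\tau(e_{\alpha j})$ is uniformly as close to this upper bound as we wish. Set
\[
q_j=\sum_\alpha K_{\alpha j}^{-1}e_{\alpha j}.
\]
We have $\diag(q_j)=VV^*$, where $V$ has the entry $K_{\alpha j}^{-1/2}e_{\alpha j}^{1/2}$ in position $(j,(\alpha,j))$ and zeros elsewhere. The norm in (1) equals $\|V^*WV\|$, which is at most one by \eqref{eq:blocks}.

For (2), note that $\tau(q_j)\leq\delta\sum_\alpha\tau(h_\alpha')\leq\delta$, and that $\tau(e_{\alpha j}w_l)$ is within $\eta\tau(e_{\alpha j})$ of $\tau(e_{\alpha j})\sigma_\alpha(\mathbf w_l)$. So $\tau(q_jw_l)$ is within $2\eta\delta$ of $\delta\sum_\alpha\tau(h_\alpha')\sigma_\alpha(\mathbf w_l)$, and hence within $4\eta\delta$ of $\delta\tau(w_l)$. Finally, since the scalar part of $g_j$ is nonnegative,
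\[
d_\tau(q_j)\leq\delta\sum_\alpha K_{\alpha j}\tau(h_\alpha')\leq\delta\big(\tau(g_j)+(r+3)\eta\big).\qedhere
\]
\end{proof}

The next proof follows the lower barrier argument of \cite{BSS}. A normalized trace does not control the bottom of the spectrum, so we truncate at each step and collect the corrections in $\rho$.

\begin{prop}\label{prp:barrier}
Let $x_1,\dots,x_n\in D\otimes M_r$ and $g_1,\dots,g_n\in D^\sharp$ satisfy $\Phi_\tau(x_jx_j^*)\leq\tau(g_j)$. For all $\eta,\ep\in(0,1)$, there are $Q_1,\dots,Q_n,\rho\in D_+$ such that
\[
\sum_jx_j^*(1-Q_j)x_j\leq1+\rho,
\]
and
\[
d_\tau(Q_j)\leq(1+\eta)(\tau(g_j)+2\eta),\qquad\tau(Q_j)\leq2/\eta,\qquad\tau(\rho)\leq\ep.
\]
\end{prop}
\begin{proof}
Set $x=\sum_jx_j^*x_j$, and fix $S>1$ with $2r^2/S^2\leq\ep$. Let $\delta=1/N$, with $N$ large. The implicit constants below depend only on $S$ and the $x_j$. Starting from $H_0=1$, we construct $H_k\in1+D\otimes M_r$ with $H_k\geq1/S$, of the form
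\begin{equation}\label{eq:rec}
H_{k+1}=H_k-\delta x+\rho_k+\eta^{-1}\sum_jx_j^*q_{jk}x_j\qquad(0\leq k<N),
\end{equation}
where $\rho_k\in(D\otimes M_r)_+$ and $q_{jk}\in D_+$, in such a way that
\begin{equation}\label{eq:pot}
\Phi_\tau\big(u(H_{k+1}^{-1}+S^2\rho_k)u^*\big)\leq\Phi_\tau(uH_k^{-1}u^*)+\delta\eta/2\qquad(u\in\{1,x_1,\dots,x_n\}).
\end{equation}

Suppose that $H_0,\dots,H_k$ have been constructed. Put $H'=H_k-\delta x$, so that $H'\geq1/(2S)$ for small $\delta$. Let $\rho_k=(1/S-H')_+$ and $G=(H'+\rho_k)^{-1}$. Then $0\leq G\leq S$ and $\|\rho_k\|\leq\delta\|x\|$. The elements $G$, $(H')^{-1}$ and $H_k^{-1}$ differ by $O(\delta)$. Functional calculus gives $G+S^2\rho_k\leq(H')^{-1}$, and $(H')^{-1}-H_k^{-1}=\delta(H')^{-1}xH_k^{-1}$. Therefore
\begin{equation}\label{eq:shift}
G+S^2\rho_k\leq H_k^{-1}+\delta GxG+O(\delta^2).
\end{equation}

The earlier instances of \eqref{eq:pot} give $\Phi_\tau(x_jH_k^{-1}x_j^*)\leq\tau(g_j)+\eta/2$. Thus $W=(x_iGx_j^*)_{i,j}$ satisfies $\Phi_\tau(W_{jj})\leq\tau(g_j)+\eta$ for small $\delta$. We apply Lemma~\ref{lem:step} to $W$ and the elements $g_j+\eta$, with tolerance $\eta/(4nr^2)$ and step $(1+\eta)\delta$. For the $w_l$ we take all products $v^*v'$ of entries of the matrices $uGx_j^*$, with $u$ as in \eqref{eq:pot}. The number and the norms of these elements, and the norm of $W$, are bounded independently of $k$ and $N$. Hence one large $N$ works for all steps. Let $q_{jk}$ be the resulting elements, and define $H_{k+1}$ by \eqref{eq:rec}.

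With the row $V=\eta^{-1/2}(x_j^*q_{jk}^{1/2})_j$, we have $H_{k+1}=G^{-1}+VV^*\geq1/S$ and $V^*GV\leq1/\eta$. Consequently,
\begin{equation}\label{eq:wood}
H_{k+1}^{-1}=G-GV(1+V^*GV)^{-1}V^*G\leq G-\frac1{1+\eta}\sum_jGx_j^*q_{jk}x_jG.
\end{equation}
Applying \ref{lem:step}(2) entry by entry, we also get
\[
\Big\|\frac1{1+\eta}\sum_j\Phi_\tau(uGx_j^*q_{jk}x_jGu^*)-\delta\,\Phi_\tau(uGxGu^*)\Big\|\leq\delta\eta/4.
\]
Together with \eqref{eq:shift} and \eqref{eq:wood}, this proves \eqref{eq:pot} for small $\delta$.

Put $Q_j=\eta^{-1}\sum_kq_{jk}$ and $\rho'=\sum_k\rho_k$. The bounds on $Q_j$ follow from parts (2) and (3) of Lemma~\ref{lem:step}. Since $H_N\geq0$, we have $\sum_jx_j^*(1-Q_j)x_j\leq1+\rho'$. Summing \eqref{eq:pot} for $u=1$ yields $\Phi_\tau(\rho')\leq2/S^2$. Thus $\rho=r\sum_i\rho'_{ii}$ satisfies $\rho'\leq\rho\otimes1$ and $\tau(\rho)\leq\ep$.
\end{proof}

Because the bound on $\tau(Q_j)$ does not involve $r$, we can replace $M_r$ by an exact \ca{}.

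\begin{prop}\label{prp:sparse}
Let $C$ be an exact \ca{} with a strictly positive element $b$, and set $R=[a\otimes b]$. Let $x_1,\dots,x_n\in D\otimes C$ and $g_1,\dots,g_n\in D^\sharp$ satisfy $\Phi_\tau(x_jx_j^*)\leq\tau(g_j)$. For every $\ep>0$, there are $q_j\in D_+$ such that $d_\tau(q_j)\leq\tau(g_j)+\ep$ and
\[
\Big[\Big(\sum_jx_j^*(1-q_j)x_j-1-\ep\Big)_+\Big]\leq\ep R.
\]
\end{prop}
\begin{proof}
Choose $\eta\in(0,1)$ such that $(1+\eta)(\tau(g_j)+3\eta)\leq\tau(g_j)+\ep$, and set $S=8n/(\eta\ep)$. Our elements $q_j$ will have norm at most $S$. We may therefore assume that each $x_j=\sum_ku_{jk}\otimes v_{jk}$ is a finite sum, provided that we replace $g_j$ by $g_j+\eta$ in the hypothesis, and $1+\ep$ by $1+\ep/2$ in the conclusion.

Represent $\widetilde C$ faithfully on $\mathcal H$, and let $\gamma\in(0,1)$. By exactness \cite[Section~3.9]{BO}, there are u.c.p.\ maps $\psi\colon\widetilde C\to M_s$ and $\varphi\colon M_s\to B(\mathcal H)$ such that the self-adjoint matrices
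\[
\Delta_j=\big(v_{jk}^*v_{jl}-\varphi\psi(v_{jk}^*v_{jl})\big)_{k,l}
\]
have norm at most $\gamma$. Write $\psi$ as the compression of a representation $\pi$ by a projection $p$ of rank $s$. The elements $\tilde x_j=(\id\otimes\pi)(x_j)(1\otimes p)$ lie in $D\otimes M_r$ for some $r$, and $\Phi_\tau(\tilde x_j\tilde x_j^*)\leq\tau(g_j)+\eta$. Proposition~\ref{prp:barrier} gives $Q_j,\rho\in D_+$ with $d_\tau(Q_j)\leq\tau(g_j)+\ep$, $\tau(Q_j)\leq2/\eta$ and $\tau(\rho)\leq\gamma$, such that $m=\sum_jx_j^*(1-Q_j)x_j$ satisfies $(\id\otimes\psi)(m)\leq1+\rho$.

Now apply $\id\otimes\varphi$. Since $(1-Q_j)\otimes\Delta_j\leq\gamma(1+Q_j)\otimes1$, we obtain
\[
m\leq1+\rho_1,\qquad\text{where }\rho_1=\rho+\gamma\sum_{j,k}u_{jk}^*(1+Q_j)u_{jk}\in D_+.
\]
We have $\tau(\rho_1)\leq\gamma+\gamma(1+2/\eta)\sum_{j,k}\|u_{jk}\|^2$, which is at most $\ep^2/8$ if $\gamma$ was chosen small enough.

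Set $q_j=\min(Q_j,S)$ and $e=(\rho_1-\ep/2)_+\oplus\bigoplus_j(Q_j-S)_+$. Then $d_\tau(e)\leq\ep/2$, so $[e]\leq\ep[a]$ by \eqref{eq:comp}. By (C1),
\[
\Big(\sum_jx_j^*(1-q_j)x_j-1-\ep/2\Big)_+\precsim e\otimes1.
\]
The left-hand side lies in the ideal $D\otimes C$, so we may replace $e\otimes1$ by $e\otimes b$.
\end{proof}

After rescaling $\ep$, the proposition also applies to $M_K(D)$ and $M_n(C)$, with the same $R$ and with each $\tau\in T_1(D)$ extended to $M_K(D)$ without normalization.

\section{\texorpdfstring{Comparison in $\Cu(A\otimes B)$}{Comparison in the tensor product}}\label{sec:comp}

We now prove Theorem~\ref{B}. Throughout this section, $A$ is stable and pure with strict comparison by traces, $B$ is exact, and $E=A\otimes B$. The letter $\ld$ ranges over the traces on $E$.

We first work inside one rectangle $R=[a\otimes b]$. Write $D=\her(a)$ and $C=\her(b)$, and let $\tau$ range over $T_1(D)$ as before. The restriction of $\ld$ to $D\otimes C=\her(a\otimes b)$ has norm $d_\ld(R)$.

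\begin{lem}\label{lem:elem}
Let $h\in(D\otimes C)_+$ and $\ep>0$. There are finitely many $g_j\in D_+$ and $b_j'\lhd b_j\lhd b_j''$ in $C$, and $R$-bounded classes $z'\ll z$, such that each of
\[
\sum_j\ld(g_j\otimes b_j'),\qquad\sum_j\ld(g_j\otimes b_j''),\qquad d_\ld(z'),\qquad d_\ld(z)
\]
is within $\ep\,d_\ld(R)$ of $\ld(h)$ whenever $d_\ld(R)<\infty$.
\end{lem}
\begin{proof}
It suffices to consider $\ld$ with $d_\ld(R)=1$. For $v\in C_+$, the map $\ld(\,\cdot\otimes v)$ is a trace on $D$ of norm at most $\|v\|$. Approximate $h$ by a sum of tensors $w\otimes v$ with $v\geq0$, and apply Lemma~\ref{lem:types}(2) to the elements $w$. This shows that $\ld(h)$ is uniformly approximated by $\sum_\alpha\ld(h_\alpha\otimes v_\alpha)$, where $v_\alpha=\Phi_{\sigma_\alpha}(h)\geq0$.

Let $k$ be large, and set $f_i(t)=\min(1,(kt-i)_+)$, so that $\sum_{i\geq0}f_i(t)=kt$. For $j=(\alpha,i)$, put $g_j=h_\alpha/k$ and
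\[
b_j'=f_{i+2}(v_\alpha),\qquad b_j=f_{i+1}(v_\alpha),\qquad b_j''=f_i(v_\alpha).
\]
Only finitely many $b_j''$ are nonzero, and the first two sums are within $2/k$ of $\sum_\alpha\ld(h_\alpha\otimes v_\alpha)$. Finally, apply Lemma~\ref{lem:rank} to each $g_j$, with $c$ a large multiple of $a$ and a small tolerance $\gamma$, to get $e_j'\lhd e_j$. The classes $z'=\sum_j[e_j'\otimes b_j']$ and $z=\sum_j[e_j\otimes b_j]$ satisfy $z'\ll z$ and
\[
\sum_j\ld((g_j-\gamma)_+\otimes b_j')\leq d_\ld(z')\leq d_\ld(z)\leq\sum_j\ld(g_j\otimes b_j'').\qedhere
\]
\end{proof}

The next two lemmas turn tracial bounds by elementary tensors into bounds in the Cuntz semigroup.

\begin{lem}\label{lem:upper}
Let $x\in(D\otimes C)_+$. Suppose that $\ld(x)\leq\sum_j\ld(g_j\otimes b_j')$ for all $\ld$, where $g_j\in D_+$ and the $b_j'\in C$ are positive contractions. For each $\gamma>0$, there are positive matrices $q_j$ over $D$ with
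\[
d_\tau(q_j)\leq\tau(g_j)+\gamma\quad\text{and}\quad[(x-1-2\gamma)_+]\leq\sum_j[q_j\otimes b_j']+\gamma R.
\]
\end{lem}
\begin{proof}
Apply (T1) to $x$ and $\bigoplus_jg_j\otimes b_j'$. We get $z_{kj}\in D\otimes C$, for $k=1,\dots,K$, with $x-\gamma\leq\sum_{k,j}z_{kj}^*z_{kj}$ and $\sum_kz_{kj}z_{kj}^*\leq g_j\otimes b_j'$. Let $x_j\in M_K(D)\otimes C$ have first column $(z_{kj})_k$ and zeros elsewhere. Then $\Phi_\tau(x_jx_j^*)\leq\tau(g_j)$. Take $q_j$ from Proposition~\ref{prp:sparse} with tolerance $\gamma$. Viewing $x$ in the upper left corner, we have
\[
x-1-2\gamma\leq\sum_jx_j^*q_jx_j+\Big(\sum_jx_j^*(1-q_j)x_j-1-\gamma\Big).
\]
Since $(1\otimes(b_j')^{1/l})x_j\to x_j$ as $l\to\infty$, we have $x_j^*q_jx_j\precsim q_j\otimes b_j'$. The result follows from (C1).
\end{proof}

\begin{lem}\label{lem:lower}
Let $a_0\lhd a_1\lhd a_2$ in $D$, and let $y\in E$ be a positive contraction. For $j=1,\dots,n$, let $g_j\in\her(a_0)_+$, and let $b_j'\lhd b_j\lhd b_j''$ be nonzero elements of $C$. Suppose that $\sum_j\ld(g_j\otimes b_j'')\leq\ld(y)$ for all $\ld$. For each $\gamma\in(0,1)$, there are positive matrices $e_j$ over $D$ with
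\[
d_\tau(e_j)\geq\tau(g_j)-4\gamma\quad\text{and}\quad\sum_j[e_j\otimes b_j']\leq[y]+\gamma R.
\]
\end{lem}
\begin{proof}
The idea is to sparsify a complement of $y$. By (T1), there are $z_{kj}\in E$, for $k=1,\dots,K$, such that
\[
\sum_{k,j}z_{kj}z_{kj}^*\leq y,\qquad g_j\otimes b_j''-\gamma\leq\sum_kz_{kj}^*z_{kj}\leq g_j\otimes b_j''.
\]
The Gram matrix $Y=(z_{ki}^*z_{lj})$ is a positive contraction in $M_K(\her(a_0))\otimes M_n(C)$. It satisfies $Y\precsim y$ and $\Phi_\tau(Y)_{jj}\geq\tau(g_j)b_j''-\gamma$.

Lemma~\ref{lem:rank}, applied to $3Ka_2$, gives $f'\lhd f$ in $M_{6K}(D)$ with $\tau(f)\leq d_\tau(f')+\gamma$, and such that the rank of $f'$ is at least $2K$ times that of $a_1$ at every trace. Thus $K[a_1]\leq[f']$. By (C3), we may conjugate $Y$ in the first tensor factor so that $Y\in\her(f')\otimes M_n(C)$. This changes neither $[Y]$ nor $\Phi_\tau(Y)$. Now $Z=f\otimes1-Y$ is a positive contraction.

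Choose $t>1$ with $(t-1)(6K+\gamma)\leq\gamma$. Let $\beta_j\in M_n(C)$ have the entry $b_j$ in position $(j,j)$ and zeros elsewhere, and set $x_j=t^{1/2}(1\otimes\beta_j)Z$. Using $Z^2\leq Z$ and $b_j''b_j=b_j$, we get
\[
\Phi_\tau(x_jx_j^*)\leq t(\tau(f)-\tau(g_j)+\gamma)\beta_j^2\leq t(\tau(f)-\tau(g_j)+\gamma),
\]
where the scalar is nonnegative because $b_j\neq0$. Proposition~\ref{prp:sparse} yields $q_j\in M_{6K}(D)_+$, a number $t'\in(1,t)$, and a positive element $\rho$ with $[\rho]\leq\gamma R$, such that
\begin{equation}\label{eq:lower}
d_\tau(q_j)\leq\tau(f)-\tau(g_j)+3\gamma,\qquad t\,Z\diag\big((1-q_j)\otimes b_j^2\big)Z\leq t'+\rho.
\end{equation}

Choose $\theta>0$ with $t(1-\theta)>t'$, and set $e_j=\sel(f',\theta-q_j)$. From $\theta(f')^2=f'(\theta-q_j)f'+f'q_jf'$, we get $[f']\leq[e_j]+[q_j]$. This gives the required bound on $d_\tau(e_j)$.

Put $e=\diag(e_j\otimes b_j')$. We claim that, in a faithful representation, the quadratic form of $Y+\rho$ is bounded away from zero on the unit vectors in the range of $e$. Otherwise, there are such vectors $\xi_l$ with $Y\xi_l\to0$ and $\rho\xi_l\to0$. They are fixed by $f\otimes1$ and by $1\otimes\diag(b_j)$, so $Z\xi_l-\xi_l\to0$. Also, $\langle\diag(q_j\otimes1)\xi_l,\xi_l\rangle\leq\theta$ by Lemma~\ref{lem:sel}. Then \eqref{eq:lower} gives $t(1-\theta)\leq t'$, a contradiction. Hence $e\precsim Y+\rho$, and so $[e]\leq[y]+\gamma R$.
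\end{proof}

\begin{prop}\label{prp:one}
Let $R$ be a rectangle, and let $u'\ll u$ and $v$ be classes in $\Cu(E)$. If $u$ is $R$-bounded and $d_\ld(u)\leq d_\ld(v)$ for all $\ld$, then $u'\leq v+\ep R$ for every $\ep>0$.
\end{prop}
\begin{proof}
Multiples of $R$ are rectangles, so we may assume that $u\leq R=[a\otimes b]$. Set $\eta=\ep/10$, and take $u'\ll u''\ll u$. Choose $a_0\lhd a_1\lhd a_2$ in $C^*(a)$ and $\bar b\lhd b_0'$ in $C^*(b)$ such that $u''\leq R_0:=[a_0\otimes\bar b]$. By (C2), there are $h'\lhd h$ in $\her(a_0\otimes\bar b)$ with $u'\leq[h']$ and $[h]\leq u''$. By (T2), there is a positive contraction $y$ with $[y]=v$ and $\ld(h)\leq(1+\eta)\ld(y)$. The element $x=(1+\eta)h$ then satisfies
\[
u'\leq[(x-1-\eta/2)_+],\qquad\ld(x)\leq\ld(y)+2\eta\,d_\ld(R_0).
\]

Pick an integer $k$ with $3\eta\leq1/k<6\eta$. Since $R_0\ll R\leq k(6\eta R)$, (C2) gives a positive contraction $y_1$ with $[y_1]\leq6\eta R$ and $\ld(y_1)\geq3\eta\,d_\ld(R_0)$. Put $g_0=\eta a_1$, so that $\ld(g_0\otimes b_0')\geq\eta\,d_\ld(R_0)$. Apply Lemma~\ref{lem:elem} to $x$, the rectangle $R_0$ and the tolerance $\eta$, and discard the indices with $b_j'=0$. We obtain, for all $\ld$,
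\[
\ld(x)\leq\sum_{j=0}^n\ld(g_j\otimes b_j'),\qquad\sum_{j=1}^n\ld(g_j\otimes b_j'')\leq\ld(y\oplus y_1).
\]
(If $d_\ld(R_0)=\infty$, both right-hand sides are infinite.)

Let $\gamma=\eta/(10n+4)$, and take $q_j$ and $e_j$ from Lemmas~\ref{lem:upper} and~\ref{lem:lower}. By \eqref{eq:comp}, we have $[q_0]\leq2(\eta+\gamma)[a]$, and $[q_j]\leq[e_j]+10\gamma[a]$ for $j\geq1$. Therefore
\[
u'\leq\sum_{j=0}^n[q_j\otimes b_j']+\gamma R\leq v+\big(8\eta+(10n+4)\gamma\big)R\leq v+\ep R.\qedhere
\]
\end{proof}

We now pass from one rectangle to finitely many.

\begin{prop}\label{prp:many}
Proposition~\ref{prp:one} remains true when $R=R_1+\dots+R_m$ is a finite sum of rectangles.
\end{prop}
\begin{proof}
For $w\in\Cu(E)$, let $\widehat w$ be the function $\ld\mapsto d_\ld(w)$ on $T=\{\ld:d_\ld(R)=1\}$. If $z$ is $R$-bounded, then $\widehat z$ is bounded, and $\widehat z\leq\widehat w$ implies $d_\ld(z)\leq d_\ld(w+\eta R)$ for all traces $\ld$ and all $\eta>0$. Call a class \emph{split} if it is a finite sum of classes, each of which is $R_k$-bounded for some $k$.

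\smallskip\noindent\textbf{Claim 1.} \emph{If $z$ is split, $z'\ll z$ and $\widehat z\leq\widehat w$, then $z'\leq w+\eta R$ for every $\eta>0$.}

We use induction on the number of summands. Write $z=z_1+z_2$, where $z_1$ is one summand, and choose $z_1'\ll z_1''\ll z_1$ and $z_2'\ll z_2$ with $z'\leq z_1'+z_2'$. Proposition~\ref{prp:one} gives $z_1''\leq w+\frac\eta2R$. By (O5), there is $w_1$ with
\[
z_1'+w_1\leq w+\tfrac\eta2R\leq z_1''+w_1.
\]
As $\widehat z_1$ is finite, we get $\widehat z_2\leq\widehat w_1$. By induction, $z_2'\leq w_1+\frac\eta2R$, and the claim follows.

\smallskip\noindent\textbf{Claim 2.} \emph{If $[h]$ is $R$-bounded and $\eta>0$, there are $z'\ll z$ with $z$ split such that $\widehat{z'}$ and $\widehat z$ are within $\eta$ of $\ld\mapsto\ld(h)$ on $T$.}

On $T$, the functions $\ld((h-\delta)_+)$ converge uniformly to $\ld(h)$ as $\delta\to0$. By R\o rdam's lemma, $(h-\delta)_+$ is a finite sum of elements $v_i^*v_i$, with each $v_iv_i^*$ in the hereditary subalgebra of one of the rectangles. Apply Lemma~\ref{lem:elem} to each $v_iv_i^*$.

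\smallskip
Now let $u'\ll u\leq NR$ and $v$ be as in the statement. Fix $n$ large, and then $\eta$ small. For $i=0,\dots,n$, we construct split classes $s_i$ and $R$-bounded classes $c_i\ll w_i$ such that
\begin{equation}\label{eq:greedy}
u'\ll s_i+c_i,\qquad\widehat s_i+\widehat w_i\leq\widehat u+4i\eta,\qquad i\,\widehat c_i\leq\widehat s_i+i\eta.
\end{equation}
Start with $s_0=0$, $w_0=u$ and $u'\ll c_0\ll u$. At stage $i$, (C2) gives a positive contraction $h$ with $[h]\leq w_i$ and $d_\ld(c_i)\leq\ld(h)\leq d_\ld(w_i)$. Take $z'\ll z$ from Claim~2, and choose $z'\ll z''\ll z$. By Claim~1, $z''\leq w_i+2\eta R$. Hence (O5) gives $w_{i+1}$ with
\[
z'+w_{i+1}\leq w_i+2\eta R\leq z+w_{i+1}.
\]
Choose $c'\ll c_i$ with $u'\ll s_i+c'$. Since $c_i\leq z+w_{i+1}$, (O6) gives $c_{i+1}\ll c_i,w_{i+1}$ with $c'\leq z+c_{i+1}$. Set $s_{i+1}=s_i+z$. The inequalities $\widehat z\leq\widehat{z'}+2\eta$ and $\widehat c_{i+1}\leq\widehat c_i\leq\widehat z+\eta$ show that \eqref{eq:greedy} holds at stage $i+1$.

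At the last stage, \eqref{eq:greedy} yields $\widehat c_n\leq N/n+5\eta$. Applying (O6) to $c_n\leq\sum_kNR_k$, we find a split class $s\leq mc_n$ with $u'\ll s_n+s$. The class $s_n+s$ is split, and
\[
\widehat s_n+\widehat s\leq\widehat u+4n\eta+m(N/n+5\eta)\leq\widehat v+\ep/2
\]
for suitable $n$ and $\eta$. Claim~1 gives $u'\leq v+\ep R$.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $A$ be a pure \ca{} whose quasitraces are traces, and let $B$ be exact. Then $A\otimes B$ is pure, and its quasitraces are traces.
\end{theorem}
\begin{proof}
We may assume that $A$ is stable. By Proposition~\ref{prp:rect}, Theorem~\ref{thm:criteria}(2) and Paragraph~\ref{pgr:traces}, it suffices to show that $E$ has strict comparison by traces. Suppose that $d_\ld(u)\leq(1-\gamma)d_\ld(v)$ for all $\ld$, where $0<\gamma<1/2$, and let $u'\ll u''\ll u$.

Traces with values in $\{0,\infty\}$ detect ideals, so $u$ lies in the ideal generated by $v$. By Proposition~\ref{prp:rect}, there is a sum of rectangles $R_0\leq v$ such that $u''$ is compactly contained in a multiple of $R_0$. The class $s=\gamma R_0$ satisfies $2s\leq v$ and $d_\ld(s)\leq\gamma d_\ld(v)$. Choose $s_1\ll s_2\ll s_3\ll s$ such that $u''$ is below a multiple of $s_1$. Applying (O5) to $s_3+s\leq v$, we find $w\geq s_3$ with
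\[
s_2+w\leq v\leq s_3+w.
\]
Then $d_\ld(w)\geq(1-\gamma)d_\ld(v)\geq d_\ld(u)$ for all $\ld$. Indeed, this follows by subtraction if $d_\ld(v)$ is finite, and from $v\leq2w$ otherwise.

Proposition~\ref{prp:rect}, applied to $s_1\ll s_2$, gives a sum of rectangles $R\leq s_2$ such that $u''$ is $R$-bounded. By Proposition~\ref{prp:many},
\[
u'\leq w+\tfrac12R\leq w+s_2\leq v.
\]
As $u'\ll u$ was arbitrary, we conclude that $u\leq v$.
\end{proof}

\section{A tensor product of pure C*-algebras that is not pure}

Akemann and Ostrand \cite{AO} showed that the \ca{} generated by the left and right regular representations of $\mathbb F_2$ contains the compact operators. This algebra is a quotient of the maximal tensor product of $C_r^*(\mathbb F_2)$ with its opposite. We realize it as a quotient of a minimal tensor product by passing to a pure extension of $C_r^*(\mathbb F_2)$ on which the trace is amenable, in the sense of \cite[Chapter~6]{BO}.

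\begin{theorem}\label{thm:example}
There is a separable unital pure \ca{} $A$, whose quasitraces are traces, such that $\mathcal K(\ell^2(\mathbb F_2))$ is an ideal in a quotient of $A\otimes A^{\op}$. In particular, $A\otimes A^{\op}$ is not pure.
\end{theorem}
\begin{proof}
By \cite{HT05}, there are finite-dimensional unitary representations $\pi_n$ of $\mathbb F_2$ such that $\|\pi_n(f)\|\to\|f\|_{C_r^*(\mathbb F_2)}$ for all $f\in\mathbb C[\mathbb F_2]$. View each $\pi_n$ as a unital representation in the universal UHF-algebra $\mathcal Q$. Let $A\subseteq\ell^\infty(\N,\mathcal Q)$ be generated by $I=c_0(\N,\mathcal Q)$ and the unitaries $(\pi_n(g))_n$, for $g\in\mathbb F_2$. We obtain an extension
\[
0\longrightarrow I\longrightarrow A\xrightarrow{\ q\ }C_r^*(\mathbb F_2)\longrightarrow0.
\]
The ideal is $\mathcal Z$-stable and the quotient is pure \cite{AGKEP,APTV}. Hence $A$ is pure by \cite[Theorem~4.11]{PTV}.

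Let $\tau$ be a quasitrace on $A$. Its restriction to $I$ is a trace, so $\tau$ is additive if it is infinite on $A_+\setminus I$. Otherwise, since $A/I$ is simple, $\tau$ is bounded after removing finitely many of the direct summands $\mathcal Q$. It is then the sum of its restrictions to all these summands and of a bounded quasitrace that factors through $A/I$. All of these are traces \cite{Haa}, and therefore so is $\tau$.

As $\mathcal Q$ is nuclear, the formula $\omega_n(x\otimes y^{\op})=\tau_{\mathcal Q}(x_ny_n)$ defines a state on the minimal tensor product $A\otimes A^{\op}$. Let $\omega$ be a weak$^*$ cluster point of $(\omega_n)_n$. Its restriction to $A$ is a tracial state that vanishes on $I$, so it comes from the unique tracial state $\tau_0$ of $C_r^*(\mathbb F_2)$. Thus
\[
\omega(x\otimes y^{\op})=\tau_0(q(x)q(y)).
\]
The GNS representation of $\omega$ is therefore given by left and right multiplication on $\ell^2(\mathbb F_2)$. By \cite{AO}, its image contains the compact operators. Since pureness passes to ideals and quotients, $A\otimes A^{\op}$ is not pure.
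\end{proof}

Quasitraces that are not traces have recently been constructed \cite{OAI2}, and our proof of Theorem~\ref{B} relies on linearity. We do not know the answer to the following question, although in both cases Proposition~\ref{prp:rect} gives the Global Glimm Property and so excludes the obstruction found above.

\begin{qst}\label{qst}
Let $A$ be pure. Is $A\otimes B$ pure when $B$ is exact and $A$ has quasitraces that are not traces? Is it pure when $A$ is exact and $B$ is arbitrary?
\end{qst}

\end{document}
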